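# The exact range of nonlinear delayed feedback with memory for orbits of any period

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how unstable a periodic orbit of a map can be and still be controlled by nonlinear delayed feedback with constant gains. For every period $T\ge3$, and any numbers $n$ of delays and $k$ of memory terms, we give in closed form the largest interval of multipliers that one control can stabilize. Without memory, the formula proves a conjecture of Dmitrishin, Stokolos and Tohaneanu, and the interval grows as $n^2$. When delays and memory are combined, it grows exponentially: each delay paired with a memory term multiplies the range by exactly $[(1+\sin(\pi/T))/(1-\sin(\pi/T))]^T$, which exceeds $e^{2\pi}$. For period three, the two-parameter feedback of de Sousa Vieira and Lichtenberg reaches multipliers down to about $-2702$, compared with $-27$ when its two parameters are equal. We construct explicit controls that approach all of these limits.

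## I. INTRODUCTION

Chaos can be suppressed by stabilizing one of the unstable periodic orbits of a system [1]. The delayed feedback of Pyragas [2] does this without knowledge of the position of the orbit, and Socolar *et al.* [3] widened its range by adding memory. De Sousa Vieira and Lichtenberg [4] fed back the output of the map $F$ in place of its input. With a delay of $T$ steps their scheme is

$$x_{t+1}=F(x_t)+\epsilon_t,\qquad \epsilon_t=-K[F(x_t)-F(x_{t-T})]+R\,\epsilon_{t-T}.\tag{1}$$

For a fixed point ($T=1$) they found that $R=0$ controls multipliers down to $-3$, while $R=K$ removes the lower limit.

They treated longer orbits as fixed points of an iterate of $F$, so that the control acts once per period. If it acts at every step with the same gains, as in Eq. (1), the problem is much harder. It has been pursued in two directions.

(a) Dmitrishin and coworkers used several delays and no memory [5]. They found the optimal range for $T=1,2$ [6]. For $T\ge3$, Dmitrishin, Stokolos and Tohaneanu [7] proposed gains that generalize the coefficients of the Suffridge polynomials [8]. They conjectured that these gains stabilize a certain interval, and that no other gains do better (Conjectures B and C in the arXiv version of [7]). The conjectured interval grows as the square of the number of delays. The related univalence conjecture has been proved for two and three delays [9].

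(b) Morgül [10] studied the scheme with $R=K$ for general $T$. Its range is unlimited for $T\le2$, but ends at $-[T/(T-2)]^T$ for $T\ge3$ [10,11]. Dmitrishin *et al.* [11] combined this scheme with (a). With one delay, two memory terms and nonnegative weights, numerical tuning gave a range of about $102$ for $T=3$ and about $e^\pi$ for large $T$ [12]. To our knowledge, the optimal range of the combined scheme has not been found for any $T\ge3$, even for Eq. (1).

Here we find the optimal range for all of these schemes, with real weights of either sign. Section II states the result and compares the methods. Section III proves that no control exceeds the stated range, and Section IV constructs controls that approach it.

## II. COMPARISON OF DELAYED CONTROL METHODS

Let $F$ be a continuously differentiable map, in any finite dimension, with an orbit of period $T\ge3$. Put $\alpha=1/T$. A control of *type* $(n,k)$ is

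$$x_{t+1}=\sum_{j=0}^{n}a_jF(x_{t-jT})+\sum_{j=1}^{k}b_jx_{t+1-jT},\qquad \sum a_j+\sum b_j=1,\tag{2}$$

with real weights. The orbit solves Eq. (2), and the feedback vanishes on it. Equation (1) is the general control of type $(1,1)$, with $a_0=1-K$, $a_1=K-R$ and $b_1=R$.

Define
$$q(z)=\sum_{j=0}^n a_jz^j,\qquad p(z)=1-\sum_{j=1}^k b_jz^j,$$
so that $q(1)=p(1)$. A Floquet solution $y_{t-T}=zy_t$ of the linearized equation obeys $p(z)y_{t+1}=q(z)F'(x_t)y_t$. Going once around the orbit gives the known characteristic equation [5,11]

$$p(z)^T=\mu\,z\,q(z)^T,\tag{3}$$

where $\mu$ runs over the multipliers of the uncontrolled orbit. The nonzero eigenvalues of the controlled orbit are the reciprocals of the roots.

We say that the control *stabilizes* $\mu$ if Eq. (3) has no root in $|z|\le1$. Stabilizing $\mu=0$ means that $p$ has no zero there. In that case, comparing the two sides at $z=0$ and $z=1$ shows that no $\mu\ge1$ is stabilized. We therefore define $M_T(n,k)$ as the supremum of those $M$ for which a single control of type $(n,k)$ stabilizes every $\mu\in(-M,1)$.

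To state the result, let

$$\kappa=\frac{1+\sin(\pi/T)}{1-\sin(\pi/T)}.$$

For an integer $\ell\ge1$ and $|\gamma|\le\alpha$, let

$$\psi_j=\frac{(2j-1+2\gamma)\pi}{\ell+2\gamma},\qquad 
C_\ell(\gamma)=\prod_{j=1}^{\lfloor \ell/2\rfloor}\tan^2\frac{\psi_j}{2}\times\begin{cases}1,&\ell\text{ even},\\ \ell+2\gamma,&\ell\text{ odd},\end{cases}\tag{4}$$

and put $C_0=1$.

**Theorem.** *For all $T\ge3$ and $n,k\ge0$,*

$$M_T(n,k)=\begin{cases}\big[\kappa^{k}\,C_{n-k}(1/T)\big]^T,& n\ge k,\\[1mm] \big[\kappa^{n}/C_{k-n}(-1/T)\big]^T,& n\le k.\end{cases}\tag{5}$$

*The upper bound holds even if only multipliers $\mu\le0$ are required to be stabilized.*

For $k=0$ and $n=N-1$, the number $1/C_{N-1}(1/T)$ is the quantity $P_N$ of [7]. The theorem then says $|I_N^{(T)}|=P_N^T$ in the notation of that paper. This is its Conjecture C, which contains Conjecture B.

The simplest cases are as follows. The first two rows recover the values in [7,11].

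| Type | Scheme | $M_T$ | $T=3$ | $T\to\infty$ |
|---|---|---|---|---|
| $(1,0)$ | Eq. (1), $R=0$ | $[(T+2)/T]^T$ | $125/27$ | $e^2$ |
| $(0,1)$ | Eq. (1), $R=K$ | $[T/(T-2)]^T$ | $27$ | $e^2$ |
| $(1,1)$ | Eq. (1), $K$ and $R$ free | $\kappa^T$ | $1351+780\sqrt3\approx2702$ | $e^{2\pi}$ |
| $(N,N)$ | Eq. (2) | $\kappa^{NT}$ | $(1351+780\sqrt3)^N$ | $e^{2\pi N}$ |

We show in Section III that, up to factors bounded independently of $T$, $n$ and $k$,

$$M_T(n,k)\asymp(1+|n-k|)^2\,\kappa^{T\min(n,k)},\qquad\text{with }\kappa^T>e^{2\pi}.\tag{6}$$

Delays alone, or memory alone, thus give quadratic growth. Together they give exponential growth.

As an illustration, take the logistic map $F(x)=4x(1-x)$. Its orbits of period $T\ge3$ have multipliers $\pm2^T$, and we ask when the range includes $-2^T$.

- With $R=0$ it never does.
- With $R=K$ it does only for $T=3$.
- With $K$ and $R$ free it does when $\kappa>2$, that is, for $T\le9$.
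- For any $T$, type $(N,N)$ suffices once $N\ge T\ln2/(2\pi)$. Without memory, the number of delays must be of order $2^{T/2}$.

Both halves of the proof follow the roots of Eq. (3) on the unit circle, as in the criteria of Nyquist and Solyanik [13]. Let $h=q/p$ and

$$G(\theta)=e^{i\alpha(\theta-\pi)}h(e^{i\theta}),\qquad 0\le\theta\le\pi.\tag{7}$$

Then $G(0)=e^{-i\alpha\pi}$ and $G(\pi)$ is real. For $\mu\ne0$, Eq. (3) has the roots $e^{\pm i\theta}$ exactly when $G(\theta)^T=-1/\mu$. In particular, if every $\mu\in[-M,0]$ is stabilized, then

$$G\ \text{avoids the ray}\ [\rho,\infty),\qquad \rho=M^{-\alpha}.\tag{8}$$

## III. LIMITS OF CONTROL

Condition (8) is not convex, because the curve $G$ may cross the real axis any number of times to the left of $\rho$. We handle these crossings by counting zeros.

### A. A zero count

**Lemma 1.** *Let $G:[0,\pi]\to\mathbb C\setminus[\rho,\infty)$ be smooth, with $\operatorname{Im}G(0)<0=\operatorname{Im}G(\pi)$. Let $\Theta$ be smooth and real, with $\Theta'>0$ and $\cos\Theta(0)\neq0$. Let $\theta_1,\dots,\theta_r$ be the zeros of $\cos\Theta$ in $(0,\pi)$. Suppose that*

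$$Y:=\frac{\operatorname{Re}(e^{-i\Theta}G)}{\cos\Theta}=\varphi(\theta)Z(\theta),\qquad Z(\theta)=\frac{w(\cos\theta)}{\prod_{j=1}^r(\cos\theta-\cos\theta_j)},$$

*where $\varphi$ is positive and continuous on $[0,\pi]$, $w$ is a real polynomial of degree at most $r$, and $Z(0)=1$. Then $\rho>\min\varphi$.*

*Proof.* Suppose instead that $\varphi\ge\rho$ everywhere. Then $Y<\rho$ implies $Z<1$. Note that $Y=\operatorname{Re}G+\tan\Theta\,\operatorname{Im}G$. We first establish the following fact.

($*$) If $\operatorname{Im}G<0$ at some point, and $\xi$ is the next zero of $\operatorname{Im}G$ to its right, then $Z<1$ just to the left of $\xi$.

Indeed, $G(\xi)$ is real, so $G(\xi)<\rho$. If $\cos\Theta(\xi)\ne0$, then $Y(\xi)=G(\xi)<\rho$. If $\cos\Theta(\xi)=0$, then $\tan\Theta>0$ just to the left of $\xi$, so $Y<\operatorname{Re}G<\rho$ there. This proves ($*$). Applied at $\theta=0$, it shows that $Z\not\equiv1$.

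The poles of $Z$ are those $\theta_j$ at which $\operatorname{Im}G\ne0$. Let there be $s$ of them. After cancellation, the numerator of $Z-1$ has degree at most $s$ in $\cos\theta$. Hence $Z-1$ has at most $s$ zeros in $[0,\pi]$, and one of them is $\theta=0$.

Call a pole *low* if $\operatorname{Im}G<0$ there, and *high* otherwise. At a low pole, $Z$ tends to $-\infty$ from the left and to $+\infty$ from the right. At a high pole the signs are reversed. Cut $(0,\pi)$ at the poles. Among the ends of the resulting intervals, exactly $s$ have $Z\to+\infty$.

Every interval with such an end contains a point where $Z<1$. There are two cases.

- The left end is a low pole. If the right end is also low, then $Z\to-\infty$ there. Otherwise the right end is a high pole or $\pi$, and ($*$) applies.
- The right end is a high pole. If the left end is also high, then $Z\to-\infty$ there. Otherwise the left end is a low pole or $0$, and ($*$) applies.

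Between that point and each end with $Z\to+\infty$ lies a zero of $Z-1$. This gives $s$ distinct zeros in $(0,\pi)$, in addition to $\theta=0$, which is a contradiction. ∎

### B. A comparison function

Fix integers $m,\ell\ge0$ with $d=2m+\ell\ge1$. Let $f$ be a real polynomial of degree at most $m$, with $f(1)=1$ and no zero in $|z|\le1$. Put $f^*(z)=z^mf(1/z)$. Then $S=f^*/f$ is a real Blaschke product of degree $m$.

Write $S(e^{i\theta})=e^{2iA(\theta)}$ with $A(0)=0$. Then $A(2\pi-\theta)=m\pi-A(\theta)$. Also $A'>0$ if $m\ge1$, and $A\equiv0$ if $m=0$. We will need

$$2A'(\theta)\sin\theta\ge|\sin 2A(\theta)|,\qquad 0<\theta<\pi.\tag{9}$$

This is a form of Foster's reactance inequality [14]. To obtain it, apply the Cauchy–Schwarz inequality to the positive kernel $[1-S(z)\overline{S(z')}]/(1-z\bar z')$ at the points $e^{\pm i\theta}$. The diagonal values are $2A'$, and the off-diagonal value has modulus $|\sin2A|/\sin\theta$.

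Let $|\gamma|\le\alpha$, with $\gamma\ge0$ if $\ell=0$. Put $L=\ell/2+\gamma\ge0$ and

$$\Theta(\theta)=2A+L\theta-\gamma\pi=\frac{d\theta}{2}-2\arg f(e^{i\theta})+\gamma(\theta-\pi).\tag{10}$$

We have $\Theta'>0$, $\Theta(0)=-\gamma\pi$ and $\Theta(2\pi-\theta)=d\pi-\Theta(\theta)$. So $\cos\Theta$ has exactly $d$ zeros in $[0,2\pi]$. They are simple, symmetric about $\pi$, and given by $\Theta(\theta_j)=(j-\frac12)\pi$.

Let $r=\lfloor d/2\rfloor$ and $\eta(z)=\prod_{j=1}^d(z-e^{i\theta_j})$. The polynomial $\eta$ is real. Define

$$W(\theta)=e^{-id\theta/2}\frac{\eta(e^{i\theta})}{\eta(1)}=\Big(\cos\frac\theta2\Big)^{d-2r}\prod_{j=1}^r\frac{\cos\theta-\cos\theta_j}{1-\cos\theta_j},\qquad g(\theta)=\frac{|f(e^{i\theta})|^2\cos\Theta(\theta)}{W(\theta)}.\tag{11}$$

The zeros cancel in $g$, which is therefore smooth and positive on $[0,2\pi]$.

**Lemma 2.** *On $[0,\pi]$, $g$ is nondecreasing if $\gamma\ge0$ and nonincreasing if $\gamma\le0$.*

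*Proof.* In the upper half of the unit disk consider

$$\Gamma(z)=\frac{\eta(1)}{2\eta(z)}\Big[(-z)^{-\gamma}f(z)^2+(-z)^{\gamma}z^\ell f^*(z)^2\Big],\qquad \arg(-z)=\arg z-\pi.$$

On the semicircle the bracket equals $2e^{id\theta/2}|f|^2\cos\Theta$, so $\Gamma(e^{i\theta})=g(\theta)$. Thus $\Gamma$ is analytic on the closed half disk except at $0$, where it is $O(|z|^{-|\gamma|})$. It is real on the semicircle and on $(-1,0)$. On $(0,1)$,

$$\operatorname{Im}\Gamma=\frac{\eta(1)}{2\eta(z)}\,\sin(\gamma\pi)\,z^{-\gamma}f(z)^2\big[1-z^{2L}S(z)^2\big],$$

and the last bracket is nonnegative.

Let $\gamma\ge0$ and $\varepsilon>0$. The harmonic function $\operatorname{Im}\Gamma+\varepsilon\operatorname{Re}(z/i)^{-1/2}$ is nonnegative on the boundary and near $0$, since $|\gamma|<1/2$. It is therefore nonnegative inside. Letting $\varepsilon\to0$ gives $\operatorname{Im}\Gamma\ge0$ in the half disk.

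The outward derivative of $\operatorname{Im}\Gamma$ on the semicircle is then at most zero. By the Cauchy–Riemann equations, $g'\ge0$. For $\gamma\le0$, apply the same argument to $-\Gamma$. ∎

Write $B(\gamma)=g(\pi)$, keeping $f$, $m$ and $\ell$ fixed. From Eq. (11),

$$B(\gamma)=f(-1)^2\,[2\Theta'(\pi)]^{d-2r}\prod_{j=1}^r\tan^2\frac{\theta_j}{2}.\tag{12}$$

For $m=0$ we have $\theta_j=\psi_j$ and $B=C_\ell$. At $\gamma=0$, Lemma 2 shows that $g$ is constant and equal to $g(0)=1$. Hence $B(0)=C_\ell(0)=1$.

**Lemma 3.** *We have $B(\alpha)\le\kappa^mC_\ell(\alpha)$. If $\ell\ge1$, then also $1/B(-\alpha)\le\kappa^m/C_\ell(-\alpha)$.*

*Proof.* Since $\partial\Theta/\partial\gamma=\theta-\pi$, the zeros move according to $d\theta_j/d\gamma=(\pi-\theta_j)/\Theta'(\theta_j)$. Equation (12) then gives

$$\frac{d\ln B}{d\gamma}=\sum_{j=1}^r\frac{2\sigma(\theta_j)}{\Theta'(\theta_j)}+\frac{d-2r}{\Theta'(\pi)},\qquad \sigma(\theta)=\frac{\pi-\theta}{\sin\theta}.\tag{13}$$

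The function $\sigma$ decreases on $(0,\pi)$, and $r=m+\lfloor\ell/2\rfloor$.

Consider first the terms with $j>m$. Since $2A\le m\pi$ on $[0,\pi]$, Eq. (10) gives $\theta_j\ge\psi_{j-m}$. Also $\Theta'\ge L$. These terms, together with the last term of Eq. (13), therefore sum to at most the same expression for $m=0$, which is $d\ln C_\ell/d\gamma$.

Now let $j\le m$. At $\theta=\theta_j$ we have $|\sin2A|=|\cos(L\theta-\gamma\pi)|$. Using (9) and $\sin\theta\ge\theta(1-\theta/\pi)$,

$$\begin{aligned}\Theta'\sin\theta&\ge|\cos(L\theta-\gamma\pi)|+L\sin\theta\\&\ge\Big(1-\frac\theta\pi\Big)\big[|\cos(L\theta-\gamma\pi)|+L\theta\big]\ \ge\ \Big(1-\frac\theta\pi\Big)\cos\gamma\pi.\end{aligned}$$

Each of these $m$ terms is thus at most $2\pi/\cos\gamma\pi$. Altogether,

$$\frac{d\ln B}{d\gamma}\le\frac{2\pi m}{\cos\gamma\pi}+\frac{d\ln C_\ell}{d\gamma}.$$

Integrate over $[0,\alpha]$ or $[-\alpha,0]$, and use $\int_0^\alpha2\pi\,d\gamma/\cos\gamma\pi=\ln\kappa$. ∎

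The last integral also shows that $\kappa^T>e^{2\pi}$. For $m=0$, insert $\sigma(\theta)=\pi/\theta+O(1)$ into Eq. (13). This gives $d\ln C_\ell/d\gamma=2\ln\ell+O(1)$, uniformly for $\ell\ge1$ and $|\gamma|\le1/3$. Hence $C_\ell(\pm1/T)^{\pm T}\asymp\ell^2$, and Eq. (6) follows from Eq. (5).

### C. The upper bound

The case $n=k=0$ is the uncontrolled map, for which $M_T=1$. Otherwise, suppose that a control of type $(n,k)$ stabilizes every $\mu\in[-M,0]$. Then $p$ has no zero in $|z|\le1$, and (8) holds. Rescale so that $p(1)=q(1)=1$.

We use the following fact twice. If $P$ is a real polynomial of degree at most $D$, then $\operatorname{Re}[e^{-iD\theta/2}P(e^{i\theta})]$ is a combination of the functions $\cos[(j-D/2)\theta]$. It is therefore a polynomial in $\cos\theta$ of degree at most $\lfloor D/2\rfloor$, multiplied by $\cos(\theta/2)$ if $D$ is odd.

*The case $n\ge k$.* In Section III B take $f=p$, $m=k$, $\ell=n-k$ and $\gamma=\alpha$, so that $d=n+k$. Equations (7) and (10) give

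$$e^{-i\Theta}G=\frac{e^{-id\theta/2}pq}{|p|^2}.$$

With $V=\operatorname{Re}(e^{-id\theta/2}pq)$, this yields

$$Y=\frac1g\cdot\frac VW.$$

Lemma 1 applies with $\varphi=1/g$ and $Z=V/W$. By Lemma 2, $\min\varphi=1/B(\alpha)$. By Lemma 3,

$$M^{\alpha}=1/\rho<B(\alpha)\le\kappa^kC_{n-k}(\alpha).$$

*The case $n<k$.* Stability for all $\mu\in[-M,0]$ survives small changes of $q$. Replacing $q(z)$ by $q(\tau z)/q(\tau)$ with $\tau$ near $1$, we may assume that $q$ has no zero on the unit circle.

Factor $q=fq_-$, with $f(1)=q_-(1)=1$, where the real polynomial $q_-$ has degree $\nu$ and contains exactly the zeros of $q$ inside the disk. In Section III B take this $f$, with $m=n-\nu$, $\ell=k-n$ and $\gamma=-\alpha$.

Put $D=n+k=d+2\nu$, and let

$$P(z)=p(z)f(z)\,z^\nu q_-(1/z),\qquad \Xi(\theta)=\frac{D\theta}2-\arg P(e^{i\theta}).$$

The polynomial $P$ has degree at most $D$ and no zero in the closed disk. So $\Xi'>0$, and $\Xi$ runs from $0$ to $D\pi/2$ on $[0,\pi]$. The function
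$$V=\operatorname{Re}(e^{-iD\theta/2}P)=|P|\cos\Xi$$
thus has $\lfloor D/2\rfloor$ zeros in $(0,\pi)$, and these account for its whole polynomial factor. Moreover,

$$|P|\,e^{-i\Xi}G=|q_-|^2e^{-id\theta/2}e^{i\alpha(\theta-\pi)}f^2=|q_-|^2|f|^2e^{-i\Theta}.$$

It follows that

$$\frac{\operatorname{Re}(e^{-i\Xi}G)}{\cos\Xi}=g\cdot\frac{|q_-|^2W}{V}.$$

Here $|q_-|^2$ is a polynomial of degree at most $\nu$ in $\cos\theta$, and $\nu+r=\lfloor D/2\rfloor$. Lemma 1 therefore applies with $\Xi$ in place of $\Theta$, with $\varphi=g$ and $Z=|q_-|^2W/V$. Lemmas 2 and 3 give

$$M^\alpha<1/B(-\alpha)\le\kappa^{m}/C_{k-n}(-\alpha)\le\kappa^{n}/C_{k-n}(-\alpha).$$

This proves the upper bound in Eq. (5).

## IV. AN OPTIMAL CONTROL FUNCTION

Call a real rational function $h$ *admissible* if it has no pole in $|z|\le1$, satisfies $h(1)=1$, $h(-1)>0$ and $|h|\le1$ on the unit circle, and if its curve (7) avoids $0$ and has a continuous argument with

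$$-2\alpha\pi<\arg G(\theta)\le-c\,(\pi-\theta),\qquad0\le\theta\le\pi,\tag{14}$$

for some $c>0$.

An admissible $h$, written as $q/p$ in lowest terms with $p(0)=1$, stabilizes every $\mu\in(-h(-1)^{-T},1)$. To see this, note that by (14), $G^T$ is positive only at $\theta=\pi$, where it equals $h(-1)^T$. Together with $|h|\le1$, this shows that Eq. (3) has no root on the unit circle for $\mu$ in this interval. The number of roots in the disk is therefore constant, and it is zero at $\mu=0$.

It remains to construct admissible functions with $h(-1)$ as small as Eq. (5) allows.

### A. Delays alone or memory alone

Take $m=0$, $\ell\ge1$ and $\gamma=\pm\alpha$ in Section III B. Then $\Theta=L\theta-\gamma\pi$ and $\eta(z)=\prod_{j=1}^\ell(z-e^{i\psi_j})$. Define

$$u(z)=\frac{(\ell+\gamma)\eta(z)-z\eta'(z)}{L\,\eta(1)}.\tag{15}$$

Since $\eta'(1)=\ell\eta(1)/2$, we have $u(1)=1$. For $\gamma=\alpha$ this is the polynomial proposed in [7]. For $\gamma=-\alpha$ we will use its reciprocal.

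*Signs of the coefficients.* Put $\zeta=\pi/(2L)$, so that $\psi_j-\pi=(2j-1-\ell)\zeta$. The Gaussian binomial theorem gives $\eta=\sum c_jz^j$, with $c_0=c_\ell=1$ and

$$c_j=\prod_{s=1}^j\frac{\sin(\ell+1-s)\zeta}{\sin s\zeta},\qquad 1\le j<\ell.$$

Every sine here is positive except possibly $\sin\ell\zeta=\sin2\gamma\zeta$, which has the sign of $\gamma$. The coefficients of $u$ are positive multiples of $(\ell+\gamma-j)c_j$.

For $\gamma>0$ they are all positive, so $|u|\le1$ in the closed disk. For $\gamma<0$ the constant term is positive and all others are negative, so $|u|\ge u(1)=1$ in the closed disk.

*The phase.* Equation (15) is equivalent to $e^{-i\ell\theta/2}u(e^{i\theta})=W+iW'/L$. Write $W=\varphi\cos\Theta$, where $\varphi=1/g>0$, and put $\chi=-\varphi'/(L\varphi)$. Then

$$H(\theta):=e^{i\gamma(\theta-\pi)}u(e^{i\theta})=\varphi\Big[1-\frac{i\chi}{2}\big(1+e^{2i\Theta}\big)\Big].\tag{16}$$

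Since $W'(0)=0$, we have $\chi(0)=\tan\gamma\pi$. By symmetry about $\pi$, $\chi(\pi)=0$. In particular,
$$u(-1)=\varphi(\pi)=1/C_\ell(\gamma).$$

We claim that $\chi$ is monotone on $[0,\pi]$. The partial fraction expansion of $\csc^2$ gives

$$(\ln\varphi)''=\sum_{\cos\Theta(v)=0}\frac1{(\theta-v)^2}-\sum_{W(v)=0}\frac1{(\theta-v)^2},$$

where $v$ runs over all real zeros. The zeros in $[0,2\pi]$ coincide and cancel. Consecutive zeros of $\cos\Theta$ are $\pi/L$ apart. So are those of $W$, except across multiples of $2\pi$, where the gap is $(1+2\gamma)\pi/L$.

Counting outward from $[0,2\pi]$ on either side, each zero of $W$ is therefore farther away than the corresponding zero of $\cos\Theta$ if $\gamma>0$, and nearer if $\gamma<0$. Hence $(\ln\varphi)''$ has the sign of $\gamma$. This proves the claim, and $\chi$ lies between $0$ and $\tan\gamma\pi$.

The bracket in Eq. (16) lies on the circle of radius $|\chi|/2$ centered at $1-i\chi/2$. This circle touches the real axis at $1$ and subtends the angle $2\arctan(|\chi|/2)$ at the origin. Consequently

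$$-\beta_0\le\operatorname{sgn}(\gamma)\arg H\le0,\qquad\beta_0=2\arctan\big(\tfrac12\tan\alpha\pi\big).\tag{17}$$

Note that $\alpha\pi\le\beta_0<2\alpha\pi<\pi$.

*Strict inequality.* For $0<\varepsilon<1$ put $u_\varepsilon=(1-\varepsilon)u+\varepsilon$; a similar perturbation is suggested in [7]. The signs of the coefficients are unchanged, and so are the bounds on the modulus. The curve becomes
$$H_\varepsilon=(1-\varepsilon)H+\varepsilon e^{i\gamma(\theta-\pi)}.$$
Both terms lie in the convex sector (17). So $H_\varepsilon$ lies in that sector, is nonzero, and satisfies $|\operatorname{Im}H_\varepsilon|\ge\varepsilon\sin[\alpha(\pi-\theta)]$.

For $\gamma=\alpha$ take $h=u_\varepsilon$, so that $G=H_\varepsilon$. For $\gamma=-\alpha$ take $h=1/u_\varepsilon$, so that $G=1/H_\varepsilon$. In both cases (14) holds and $h$ is admissible.

These controls have types $(\ell,0)$ and $(0,\ell)$. As $\varepsilon\to0$, the value $1/h(-1)$ tends to $C_\ell(\alpha)$ and $1/C_\ell(-\alpha)$, respectively. For $\ell=0$, the function $h=1$ is admissible.

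### B. Adding a delay together with a memory term

Fix $1<\kappa'<\kappa$. For $\delta>0$ let

$$\Lambda(z)=\frac{\delta(1+z)+(1-z)/\kappa'}{\delta(1+z)+(1-z)}.\tag{18}$$

This is the lag network of classical feedback design [15]. It has no pole in the closed disk, $|\Lambda|\le1$ on the circle, $\Lambda(1)=1$ and $\Lambda(-1)=1/\kappa'$. With $\omega=\tan(\theta/2)$,

$$\arg\Lambda(e^{i\theta})=\arctan\frac\omega\delta-\arctan\frac{\omega}{\kappa'\delta}.$$

This expression is nonnegative and is at most $\kappa'\delta\cot(\theta/2)$. Its maximum, reached at $\omega=\delta\sqrt{\kappa'}$, is

$$\beta'=\arcsin\frac{\kappa'-1}{\kappa'+1}<\arcsin\frac{\kappa-1}{\kappa+1}=\alpha\pi.$$

If $h$ is admissible, then so is $h\Lambda$ for all small $\delta$. Only (14) needs checking, and its lower bound persists because $\arg\Lambda\ge0$.

For the upper bound, recall that $\arg G(0)=-\alpha\pi<-\beta'$. There is thus a $\theta_0>0$, independent of $\delta$, such that $\arg G+\beta'$ is bounded above by a negative constant on $[0,\theta_0]$. On $[\theta_0,\pi]$ we have $\kappa'\delta\cot(\theta/2)\le c(\pi-\theta)/2$ once $\delta$ is small. So (14) holds for $h\Lambda$ with a smaller $c$.

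Multiplication by $\Lambda$ raises the type by at most $(1,1)$ and divides $h(-1)$ by $\kappa'$. Start from the function of Section IV A with $\ell=|n-k|$, and multiply by $\min(n,k)$ factors (18), choosing each $\delta$ in turn. Letting $\varepsilon\to0$ and $\kappa'\to\kappa$ gives the lower bound in Eq. (5). This completes the proof of the theorem. ∎

For the original scheme (1), the choice $h=\Lambda$ reads

$$K=\frac{1-1/\kappa'}{1+\delta},\qquad R=\frac{1-\delta}{1+\delta}.$$

The full range is therefore approached with $R$ close to $1$ and $K$ slightly below $2\sin(\pi/T)/[1+\sin(\pi/T)]$.

## V. CONCLUSIONS AND DISCUSSION

We have found the largest interval of multipliers that nonlinear delayed feedback with constant gains can stabilize, for every period $T\ge3$ and any numbers of delays and memory terms. The main consequences are these:

(a) Without memory, the range conjectured in [7] is correct and cannot be improved.

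(b) With memory alone, the range also grows quadratically.

(c) If the control may look back $N$ periods, the best range is $\kappa^{NT}$. The depth needed to reach a multiplier $-M$ is then of order $\ln M$, in place of $\sqrt M$.

(d) The choice $R=K$, which gives an unlimited range for a fixed point [4], is far from the best choice for $T\ge3$.

The controls of types $(n,0)$ and $(0,k)$ have nonnegative weights. They preserve convex invariant sets of $F$, and Eq. (5) remains exact for these types if nonnegativity is required.

The exponential gain has a cost. The controls of Section IV B may have negative weights, which were excluded in [11,12]. They also have poles close to $z=1$, so transients are long when $|\mu|$ is small. Our analysis is local and gives no estimate of the basin of attraction or of the sensitivity to noise.

The upper bound concerns the class (2). Controls that act once per period, or whose gains vary periodically [4,16], are not subject to it. We have not settled the univalence conjecture of [7], which our argument does not need. The optimal range for regions of complex multipliers, and for the combined scheme with nonnegative weights, also remains to be determined.

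## References

[1] E. Ott, C. Grebogi and J. A. Yorke, Phys. Rev. Lett. **64**, 1196 (1990).

[2] K. Pyragas, Phys. Lett. A **170**, 421 (1992).

[3] J. E. S. Socolar, D. W. Sukow and D. J. Gauthier, Phys. Rev. E **50**, 3245 (1994).

[4] M. de Sousa Vieira and A. J. Lichtenberg, *Nonlinear feedback for control of chaos*, arXiv:cond-mat/9601127.

[5] D. Dmitrishin, P. Hagelstein, A. Khamitova and A. Stokolos, *On the stability of cycles by delayed feedback control*, arXiv:1501.04573.

[6] D. Dmitrishin, P. Hagelstein, A. Khamitova, A. Korenovskyi and A. Stokolos, *Fejér polynomials and control of nonlinear discrete systems*, arXiv:1804.04537.

[7] D. Dmitrishin, A. Stokolos and M. Tohaneanu, New York J. Math. **25**, 603 (2019); arXiv:1805.00554.

[8] T. J. Suffridge, J. London Math. Soc. **44**, 496 (1969).

[9] D. Dmitrishin, A. Stokolos and D. Gray, *Extremal problems for trinomials with fold symmetry*, arXiv:2202.12125; K. Oganesyan, *Univalence of $T$-symmetric Suffridge type polynomials of degree $3T+1$*, arXiv:2305.10402.

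[10] Ö. Morgül, Int. J. Bifurcation Chaos **19**, 365 (2009).

[11] D. Dmitrishin, A. Stokolos, I. Skrynnik and E. Franzheva, *Generalization of nonlinear control for nonlinear discrete systems*, arXiv:1709.10410.

[12] D. Dmitrishin, E. Franzheva and A. Stokolos, *Further finding results for cycles by semilinear control*, arXiv:1710.00474.

[13] A. Solyanik, *A-stabilization and the ranges of complex polynomials on the unit disk*, arXiv:1701.04784.

[14] R. M. Foster, Bell Syst. Tech. J. **3**, 259 (1924).

[15] H. W. Bode, *Network Analysis and Feedback Amplifier Design* (Van Nostrand, New York, 1945).

[16] Ö. Morgül, Phys. Lett. A **335**, 127 (2005).
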